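\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\newcommand{\F}{\mathrm{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\ls}{\lambda^{\star}}
\newcommand{\us}{u^{\star}}
\newcommand{\ha}{\widehat{\alpha}}
\newcommand{\eps}{\varepsilon}

\title{Sharp Minimax Rates for Linear Functions of Eigenvectors\\ without Low-Rank Structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

We study estimation of a linear function of one eigenvector, in matrix denoising and in principal component analysis (PCA), under Gaussian noise. Li, Cai, Poor and Chen gave de-biased estimators that tolerate small eigen-gaps and are minimax optimal, up to logarithmic factors, for signals of bounded rank. We remove the low-rank assumption. For an arbitrary symmetric signal we determine the instance-dependent minimax rate up to a constant factor, including its dependence on the confidence level. The rank, the condition number and the dimension enter neither the constants nor the assumptions. The main assumption is that the squared noise-to-gap ratios sum to less than one, and the number one cannot be increased. The same upper bound holds in PCA with an arbitrary covariance matrix, even when the sample eigenvector is nearly orthogonal to its target. There it is matched by a lower bound whenever the dimension is at most proportional to the sample size. The upper bounds rest on a dimension-free estimate for the resolvent along a Brownian path of noise matrices.

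\tableofcontents

\section{Introduction}

Spectral methods are often used to report a single feature of an eigenvector, such as one coordinate, a contrast between two groups, or a Fourier coefficient. Each of these is a linear function $a^\top \us_l$ of an unknown eigenvector $\us_l$, and its estimation error can be far smaller than an $\ell_2$ perturbation bound suggests. We determine the size of this error in two models.
\begin{itemize}
\item \emph{Matrix denoising.} A symmetric matrix $M^\star\in\R^{n\times n}$ is observed in symmetric Gaussian noise of level $\sigma$.
\item \emph{Principal component analysis.} We observe $n$ independent samples from $\mathcal N(0,\Sigma)$ in $\R^p$.
\end{itemize}
Li, Cai, Poor and Chen \cite{LCPC} treated a signal of rank $r$ and a covariance matrix with $r$ spikes. They showed that a rescaled plug-in estimator works with eigen-gaps far below the norm of the noise. Their bounds are nearly optimal for bounded $r$, and they left the optimal dependence on the rank and the condition number open. Agterberg \cite{Ag} later sharpened the first-order term and proved asymptotic normality, under stronger assumptions. Two obstacles stand in the way of a sharp theory.
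\begin{itemize}
\item \emph{Bias from the other signal directions.} Every other eigenvector takes some mass from $\us_l$. The correction in \cite{LCPC,Ag} restores only the mass lost to the null space. This leaves a term of order $\sigma^2r/\Delta^2$ for an eigen-gap $\Delta$, while the lower bound of \cite{CWC} has $\sigma^2/\Delta^2$. We show that the worst-case order is $\sigma^2\sqrt r/\Delta^2$.
\item \emph{The absence of a low-dimensional reduction.} Those analyses reduce the problem to an $r\times r$ matrix and pay for the norm of the noise in it. When $r$ is comparable to $n$, this brings back the classical eigen-gap requirement.
\end{itemize}

\paragraph{Main contributions.}
\begin{enumerate}
\item For arbitrary $M^\star$ and $\Sigma$, we prove error bounds for estimators that use all the empirical eigenvalues and require no rank (Theorems~\ref{thm:md} and~\ref{thm:pca}). These bounds improve on both guarantees for de-biased estimators in \cite{LCPC}, under weaker assumptions.
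\item We prove lower bounds with the same three terms (Theorems~\ref{thm:mdlow} and~\ref{thm:pcalow}). They match the upper bounds for every $a$ in matrix denoising, and for every $a$ in PCA with $p\lesssim n$. We also show that the threshold in the denoising assumption is sharp (Proposition~\ref{prop:thr}).
\item We establish asymptotic normality whenever the first-order term dominates, with an explicit variance inflation factor (Theorem~\ref{thm:clt}).
\end{enumerate}

\paragraph{Organization.}
Section~\ref{sec:form} defines the models and the rate. Section~\ref{sec:main} states the results, and Section~\ref{sec:rel} reviews earlier work and credits the ideas we borrow. Section~\ref{sec:an} derives the upper bounds from one master theorem, and Section~\ref{sec:disc} lists what remains open. The appendices prove the master theorem, one auxiliary lemma and the lower bounds.

\paragraph{Notation.}
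We write $\|\cdot\|$ for the Euclidean or spectral norm, $\|\cdot\|_\F$ for the Frobenius norm and $\|\cdot\|_*$ for the nuclear norm. Eigenvalues are listed with multiplicity in decreasing order of value, not of magnitude. A number $\eps\in(0,1/2]$ is fixed throughout. The constants $c,C>0$, and those hidden in $\lesssim$, $\asymp$ and $O(\cdot)$, depend only on $\eps$. In Theorems~\ref{thm:mdlow} and~\ref{thm:pcalow} they are universal.

\section{Problem formulation}\label{sec:form}

In both models, $(\ls_k,\us_k)$ are the eigenpairs of the unknown matrix and $(\lambda_k,u_k)$ are those of its empirical version. We fix an index $l$ for which $\ls_l$ is simple, and a unit vector $a$. Sums over $k\ne l$ run over the \emph{whole} spectrum, including zero eigenvalues. The target is $\alpha:=a^\top\us_l$. Its sign is not identifiable, so the loss is
\[
\dist(\ha,\alpha):=\min\{|\ha-\alpha|,|\ha+\alpha|\}=\big||\ha|-|\alpha|\big|.
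\]

\subsection{Matrix denoising}
We observe $M=M^\star+H$, where $M^\star$ is any symmetric $n\times n$ matrix and $n\ge2$. The symmetric matrix $H$ has independent entries $H_{ij}\sim\mathcal N(0,\sigma^2)$ for $i>j$ and $H_{ii}\sim\mathcal N(0,2\sigma^2)$. As in \cite{LCPC}, $\sigma$ is known. Put
\begin{equation}\label{eq:smd}
s_k:=\frac{\sigma}{|\ls_l-\ls_k|},\qquad \rho:=\sum_{k\ne l}\frac{\sigma^2}{(\ls_l-\ls_k)^2}.
\end{equation}

\subsection{Principal component analysis}
We observe $Y\in\R^{p\times n}$ with independent $\mathcal N(0,\Sigma)$ columns, where $\Sigma$ is any positive definite matrix and $p\ge2$. Here $\ls_k$ are the eigenvalues of $\Sigma$ itself, and $\lambda_k$ are those of $YY^\top/n$. Put
\begin{equation}\label{eq:spca}
s_k:=\frac{\sqrt{\ls_l\ls_k}}{\sqrt n\,|\ls_l-\ls_k|},\qquad \rho:=\frac1n\sum_{k\ne l}\Big(\frac{\ls_k}{\ls_l-\ls_k}\Big)^2.
\end{equation}

\subsection{The rate}
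In either model, define
\[
v:=\Big(\sum_{k\ne l}s_k^2\,(a^\top\us_k)^2\Big)^{1/2},\qquad \tau:=\Big(\sum_{k\ne l}s_k^4\Big)^{1/2},\qquad \delta:=\max_{k\ne l}s_k .
\]
Note that $\delta^2\le\tau$. For a confidence parameter $x\ge1$, the rate is
\begin{equation}\label{eq:rate}
E_x:=\sqrt x\,v+|\alpha|\,\phi_x,\qquad\text{where}\quad \phi_x:=\sqrt x\,\tau+x\delta^2 .
\end{equation}
We write $u_l(A)$, $\alpha(A)$, $v(A)$ and $E_x(A)$ for the corresponding quantities when the unknown matrix is $A$. The lower bounds concern the following neighborhood of the unknown matrix $A^\star\in\{M^\star,\Sigma\}$:
\[
\cM_x(A^\star):=\big\{A=A^\top:\ A\text{ has the eigenvalues of }A^\star,\ \ \min\|u_l(A)\pm\us_l\|^2\le\phi_x,\ \ E_x(A)\le2E_x(A^\star)\big\}.
\]

\section{Main results}\label{sec:main}

\subsection{Matrix denoising}

Consider the estimator
\begin{equation}\label{eq:estmd}
\ha:=\sqrt{1+b_l}\;a^\top u_l,\qquad b_l:=\sum_{k\ne l}\frac{\sigma^2}{(\lambda_l-\lambda_k)^2}.
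\end{equation}
This is the estimator of \cite{LCPC}, with the sum extended from the $n-r$ noise eigenvalues to all eigenvalues other than $\lambda_l$.

\begin{theorem}[Upper bound]\label{thm:md}
Let $x\ge1$, and suppose that $\rho\le1-\eps$ and $x\tau\le c$. With probability at least $1-e^{-x}$, the estimator \eqref{eq:estmd} satisfies
\[
\dist(\ha,\alpha)\le CE_x .
\]
\end{theorem}

\begin{theorem}[Minimax lower bound]\label{thm:mdlow}
Let $x\ge1$, and suppose that $\rho\le1$ and $x\tau\le1$. Then
\[
\inf_{\widetilde\alpha}\ \sup_{A\in\cM_x(M^\star)}\Pp_A\big\{\dist(\widetilde\alpha,\alpha(A))\ge cE_x(M^\star)\big\}\ge e^{-x}/8,
\]
where the infimum is over all estimators.
\end{theorem}

\paragraph{Implications.}
\begin{itemize}
\item \emph{Minimaxity up to a constant.} All members of $\cM_x(M^\star)$ share $\rho$ and $\tau$, and $E_{x+3}\le4E_x$. Apply Theorem~\ref{thm:md} with $x+3$. It follows that the smallest error that can be guaranteed over this class with probability $1-e^{-x-3}$ has order $E_x(M^\star)$. This holds for every $a$, including $a=\us_l$. Knowing the true eigenvalues would not improve the rate.
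\item \emph{Eigen-gaps of order $\sigma$ at full rank.} Since $\tau\le\delta\sqrt\rho$, for fixed $x$ the condition $x\tau\le c$ asks only that the eigen-gap exceed a constant multiple of $\sigma$. For example, if the $n$ eigenvalues are equally spaced, a spacing of $C\sigma\sqrt x$ meets both assumptions for all $n$ and $l$.
\end{itemize}

\paragraph{Sharpness of the threshold.}
For a rank-one signal with $\rho$ fixed, we have $\tau\to0$ and $E_x=O(xn^{-1/2})$ as $n\to\infty$. No estimator attains this rate once $\rho>1$.

\begin{proposition}\label{prop:thr}
Fix $\rho>1$ and let $\lambda=\sigma\sqrt{(n-1)/\rho}$. There is $c_\rho>0$ such that, for all large $n$,
\[
\inf_{\widetilde\alpha}\ \sup_{\|u\|=1}\Pp_{\lambda uu^\top}\big\{\dist(\widetilde\alpha,a^\top u)\ge c_\rho n^{-1/4}\big\}\ge3/8 .
\]
\end{proposition}

\paragraph{Comparisons with prior works.}
Let $M^\star$ have rank $r$. Let $\Delta$ be the distance from $\ls_l\neq0$ to the other nonzero eigenvalues, and let $\ls_{\min}$ be the smallest magnitude of a nonzero eigenvalue. For large $n$, Theorem~\ref{thm:md} with $x=10\log n$ gives
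\begin{equation}\label{eq:lowrank}
\dist(\ha,\alpha)\lesssim v\sqrt{\log n}+|\alpha|\,\sigma^2\Big(\frac{\sqrt{r\log n}+\log n}{\Delta^2}+\frac{\sqrt{n\log n}}{(\ls_l)^2}\Big)
\end{equation}
under the conditions in the last row of this table.
\begin{center}
\begin{tabular}{llll}
 & signal strength & eigen-gap & rank\\ \hline
\cite[Theorem 1]{LCPC} & $\ls_{\min}\ge C\sigma\sqrt n$ & $\Delta\ge C\sigma\sqrt r\log n$ & $r\le cn/\log^2n$\\
\cite[Theorem 2.1]{Ag} & $\ls_{\min}\ge C\sigma\sqrt{rn}$ & $\Delta\ge C\sigma r\log n$ & $r\le cn/\log^2n$\\
Theorem~\ref{thm:md} & $|\ls_l|\ge(1+\eps)\sigma\sqrt n$ & $\Delta\ge C\sigma(\sqrt r+r^{1/4}\sqrt{\log n})$ & any
\end{tabular}
\end{center}
\begin{itemize}
\item Both earlier bounds have $r\log n$ where \eqref{eq:lowrank} has $\sqrt{r\log n}+\log n$. The other two terms of \eqref{eq:lowrank} appear in \cite{Ag}. In \cite{LCPC}, the signal part of $v$ is replaced by $\sqrt r$ times the corresponding $\ell_1$ sum.
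\item The lower bounds of \cite{CWC} and \cite{Ag} capture $|\alpha|\delta^2$ and $v$, the latter for the length of confidence intervals. They do not contain the term $|\alpha|\tau$.
\item The change of estimator is necessary. Take $l=1$, $|\alpha|\ge1/2$, $r=\lfloor n/\log^3n\rfloor$, $\ls_1=2\Delta$ and $\ls_2=\dots=\ls_r=\Delta=C\sigma\sqrt n$. The assumptions of \cite{LCPC} hold. By Weyl's inequality, the terms that \cite{LCPC} omits from $b_1$ sum to order $r/n$. That estimator therefore has error of order $\log^{-3}n$, while \eqref{eq:estmd} has error $O(\sqrt{\log n/n})$.
\end{itemize}

\subsection{Principal component analysis}

Here the estimator is
\begin{equation}\label{eq:estpca}
\ha:=\sqrt{|1+c_l|}\;a^\top u_l,\qquad c_l:=\frac{\lambda_l\sum_{k\ne l}\lambda_k/(\lambda_l-\lambda_k)^2}{n-1+\sum_{k\ne l}\lambda_k/(\lambda_l-\lambda_k)},
\end{equation}
with $c_l:=0$ if a denominator vanishes. It modifies the formula that \cite{LCPC} uses for $n\ge p$. It applies to all $n$ and $p$, and needs neither a rank nor a noise level.

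\begin{theorem}[Upper bound]\label{thm:pca}
Let $x\ge1$, and suppose that $\rho\le1-\eps$ and $x(\tau+n^{-1/2})\le c$. With probability at least $1-e^{-x}$, the estimator \eqref{eq:estpca} satisfies $\dist(\ha,\alpha)\le CE_x$.
\end{theorem}

\paragraph{Minimax lower bounds and optimality.}
Let $J$ index the $\min\{n,p-1\}$ largest of the $s_k$, and put $\tau_J:=(\sum_{k\in J}s_k^4)^{1/2}$.

\begin{theorem}\label{thm:pcalow}
Let $1\le x\le n$, and suppose that $\rho\le1$ and $x\tau\le1$. Then
\[
\inf_{\widetilde\alpha}\ \sup_{A\in\cM_x(\Sigma)}\Pp_A\Big\{\dist(\widetilde\alpha,\alpha(A))\ge c\big[\sqrt x\,v+|\alpha|(\sqrt x\,\tau_J+x\delta^2)\big]\Big\}\ge e^{-x}/8 .
\]
\end{theorem}

Since $\tau_J^2\ge\min\{1,n/p\}\tau^2$, the two theorems match when $p\lesssim n$. For larger $p$ they match whenever $|\alpha|\tau\lesssim v+|\alpha|\tau_J$.

\paragraph{Comparison with past works.}
Consider the spiked model $\Sigma=\sum_{k\le r}\theta_k\us_k u_k^{\star\top}+\sigma^2I$. For $l\le r$,
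\[
\rho=\frac{(p-r)\sigma^4}{n\theta_l^2}+\frac1n\sum_{k\le r,\,k\ne l}\frac{(\theta_k+\sigma^2)^2}{(\theta_l-\theta_k)^2}.
\]
\begin{itemize}
\item \emph{Signal strength.} Theorem~3 of \cite{LCPC} requires every spike to exceed a multiple of $\sigma^2(p/n+\sqrt{p/n})\log^2n$. Theorem~\ref{thm:pca} allows $\theta_l$ to be any fixed factor above $\sigma^2\sqrt{p/n}$. This covers the range $\sqrt{p/n}\ll\theta_l/\sigma^2\ll p/n$, in which $u_l$ is nearly orthogonal to $\us_l$.
\item \emph{Error bound.} Let $s_0^2=(\theta_l+\sigma^2)\sigma^2/(n\theta_l^2)$ be the value of $s_k^2$ for $k>r$. The assumptions of \cite{LCPC} imply $\rho+\tau+ps_0^2\lesssim\log^{-2}n$. Theorem~\ref{thm:pca} then applies with $x=10\log n$ for large $n$, and gives
\[
\dist(\ha,\alpha)\lesssim(v+s_0)\sqrt{\log n}+|\alpha|\big(\sqrt{r\log n}+\log n\big)\max_{k\le r,\,k\ne l}s_k^2 .
\]
This removes the condition number from their bound, and removes the rank from its first-order terms.
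\end{itemize}

\subsection{Asymptotic normality}

\begin{theorem}\label{thm:clt}
In either model, consider a sequence of problems with $\rho\le1-\eps$, $v>0$, $\tau\to0$ and $|\alpha|\tau/v\to0$. In PCA, assume also that $n\to\infty$. If $u_l$ is signed so that $u_l^\top\us_l\ge0$, then
\[
\sqrt{1-\rho}\;(\ha-\alpha)/v\ \longrightarrow\ \mathcal N(0,1)\quad\text{in distribution.}
\]
\end{theorem}

In denoising, the normal approximation of \cite{Ag} needs $\ls_{\min}/(\sigma r\sqrt{n\log n})\to\infty$ and $\Delta/(\sigma r^{3/2}\log n)\to\infty$, which force $\rho\to0$. In PCA with an eigen-gap of order $\|\Sigma\|$ and $v\asymp n^{-1/2}$, Koltchinskii, L\"offler and Nickl \cite{KLN} attain the variance $v^2$ by sample splitting when $\tr\Sigma=o(n\|\Sigma\|)$. In that setting $\rho\lesssim\tr(\Sigma^2)/(n\|\Sigma\|^2)$ and $\tau\lesssim\sqrt{\rho/n}$. Theorem~\ref{thm:clt} therefore gives the same limit under the weaker condition $\tr(\Sigma^2)=o(n\|\Sigma\|^2)$.

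\section{Related works}\label{sec:rel}

The multiplicative bias of $a^\top u_l$ was identified in \cite{KL,KX} and corrected by sample splitting in \cite{KL,KX,KLN}. Small eigen-gaps were treated in \cite{CWC,LCPC,Ag}, which are the works closest to ours. Other recent bounds for low-rank signals include \cite{Wang} and, for heterogeneous noise, \cite{LWW}. Without low rank, Zhong \cite{Zh} bounds the coordinates of the leading eigenvector in the true eigenbasis, under a condition that forces $\rho=O(1/\log n)$. Jirak and Wahl \cite{JW} expand empirical spectral projectors under a condition on a sum of first powers of inverse relative gaps. The recent preprints \cite{P1,P2} also study eigenvectors of sample covariance matrices; we have not made a detailed comparison with them.

The condition $\rho<1$ is the finite-sample form of the criterion for an outlier in asymptotic random matrix theory \cite{BBP,CDFF,BY}. Limit laws for projections of outlier eigenvectors appear in \cite{BDW,BDWW,PZHB,YZ}, and Seo \cite{Seo} studies such projections for $p\gg n$. Estimating the overlap $|u_l^\top\us_l|$ from the sample spectrum is also an established idea \cite{Me,DL}. Our contribution is the sharp non-asymptotic error of the corrected estimator for a general spectrum, together with the lower bounds.

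Several tools are borrowed. The Schur complement formula for $u_l$ is used as in \cite{LCPC}. Following a resolvent along a random characteristic is the method of von Soosten and Warzel \cite{vSW}, and applying such flows to products of two resolvents is common in work on local laws, for example \cite{CES}. Mangoubi and Vishnoi \cite{MV} use matrix Brownian motion to prove perturbation bounds. The random-sign prior comes from the Ingster method \cite{IS}, and lower bounds at a given confidence level are studied in \cite{MVS}. Proposition~\ref{prop:thr} adapts the second moment calculation of \cite{MRZ,PWBM}.

\section{Analysis}\label{sec:an}

From now on, ``with high probability'' means with probability at least $1-Ce^{-x}$. This suffices, because replacing $x$ by $x+\log C$ changes only the constants in the theorems.

\subsection{Master theorem}

Let $W$ be a symmetric Gaussian matrix of one of two types.
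\begin{itemize}
\item \emph{Full.} $W$ is distributed as $H$ with $\sigma=1$, in any dimension. Put $\Pi_1=I$ and $\cD(X)=\tr(X)I$.
\item \emph{Bipartite.} $W=\left[\begin{smallmatrix}0&Z^\top\\Z&0\end{smallmatrix}\right]$, where $Z$ has independent $\mathcal N(0,1)$ entries. Let $\Pi_1,\Pi_2$ project onto the two blocks, and put $\cD(X)=\tr(\Pi_2X)\Pi_1+\tr(\Pi_1X)\Pi_2$.
\end{itemize}
In both cases $\cD$ preserves the semidefinite order, and $\|\cD(X)\|=\max_i|\tr(\Pi_iX)|\le\|X\|_*$.

\begin{theorem}\label{thm:master}
Let $L$ and $B$ be deterministic symmetric matrices, with $L$ invertible. Put $S=L^{-1}$, $\omega=\|S^2\|_\F$ and $X_0=SBS$. Suppose that $\|\cD(S^2)\|\le1-\eps$, $x\ge1$ and $x\omega\le c$. With high probability, $L+\cD(S)-W$ is invertible and has as many negative eigenvalues as $L$. Moreover,
\[
G:=(L+\cD(S)-W)^{-1}\qquad\text{and}\qquad X:=G\,(B-\cD(X_0))\,G
\]
satisfy
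\begin{gather}
\|G\|\lesssim\|S\|,\qquad\|G\|_\F\lesssim1,\qquad\|G^2\|_\F\lesssim\omega,\qquad\|\cD(G-S)\|\lesssim\omega\sqrt x,\label{eq:m1}\\
\|X\|_\F\lesssim\|X_0\|_\F,\qquad\|\cD(X-X_0)\|\lesssim\sqrt{x\omega}\,\|X_0\|_\F .\label{eq:m2}
\end{gather}
\end{theorem}
\begin{proof}See Appendix~\ref{app:master}.\end{proof}

Thus, after the deterministic shift $\cD(S)$, the noisy inverse behaves like $S$, although $\|S\|\|W\|$ may be arbitrarily large. The next lemma lets us evaluate such an inverse at a random point.

\begin{lemma}\label{lem:gauss}
Let $G,V$ be commuting symmetric matrices and $d$ a vector, all deterministic. Let $g$ be a standard Gaussian vector. With high probability, $|d^\top g|\lesssim\sqrt x\|d\|$ and, for all $|t|\le1/(2\|G\|)$,
\begin{align*}
|d^\top(I+tG)^{-1}g-d^\top g|&\lesssim|t|\,\|G\|\sqrt x\,\|d\|,\\
\big|g^\top V(I+tG)^{-2}g-\tr\big(V(I+tG)^{-2}\big)\big|&\lesssim\sqrt x\,\|V\|_\F+x\|V\| .
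\end{align*}
\end{lemma}
\begin{proof}
Fix $j\ge0$. By the Gaussian tail bound and the Hanson--Wright inequality \cite{Ve}, outside an event of probability $4e^{-x-j}$,
\[
|d^\top G^jg|\lesssim\sqrt{x+j}\,\|G\|^j\|d\|,\qquad|g^\top VG^jg-\tr(VG^j)|\lesssim\|G\|^j\big(\sqrt{x+j}\,\|V\|_\F+(x+j)\|V\|\big).
\]
Take a union bound over $j$, and sum the power series of $(I+tG)^{-1}$ and $(I+tG)^{-2}$.
\end{proof}

\subsection{Analysis for matrix denoising (Theorem~\ref{thm:md})}

By scaling, shifting and rotational invariance, we may assume that $\sigma=1$, $\ls_l=0$ and
\[
M=\begin{bmatrix}h&g^\top\\g&D+W\end{bmatrix},\qquad D=\diag(\ls_k)_{k\ne l},\qquad a=\begin{bmatrix}\alpha\\a_\perp\end{bmatrix}.
\]
Here $h\sim\mathcal N(0,2)$, $g\sim\mathcal N(0,I_{n-1})$ and the full-type matrix $W$ are independent.

\paragraph{1. Controlling the resolvent.}
Apply Theorem~\ref{thm:master} with $L=-D$. Then $\|S\|=\delta$, $\omega=\tau$, $\cD(S^2)=\rho I$ and $\|Sa_\perp\|=v$. Writing $G(z)=(zI-D-W)^{-1}$, we have $G=G(z_0)$ for $z_0=\tr S$, and $G(z_0+t)=G(I+tG)^{-1}$. Exactly $l-1$ eigenvalues of $D+W$ exceed $z_0$.

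Put $d=Ga_\perp$. The trace bound in \eqref{eq:m2}, for $B=I$ and for $B=a_\perp a_\perp^\top$, gives
\[
(1-\rho)\tr G^2=\rho+O(\sqrt{x\tau}),\qquad\|d\|^2-v^2\tr G^2=v^2\big(1+O(\sqrt{x\tau})\big).
\]
Hence
\begin{equation}\label{eq:varmd}
\|d\|^2=v^2\big((1-\rho)^{-1}+O(\sqrt{x\tau})\big).
\end{equation}
We condition on $W$ and apply Lemma~\ref{lem:gauss} with $V=G$ and with $V=G^2$.

\paragraph{2. Locating $\lambda_l$.}
We have $\det(zI-M)=\det(zI-D-W)f(z)$, where $f(z)=z-h-g^\top G(z)g$. Since $x\delta^2\le c$, with high probability
\[
|f(z_0)|\le|\tr(S-G)|+|h|+|g^\top Gg-\tr G|\lesssim\sqrt x+x\delta\lesssim\sqrt x .
\]
On the interval $|z-z_0|\le1/(2\|G\|)$ we have $f'\ge1$. Its half-length is $\gtrsim1/\delta\ge\sqrt{x/c}$. For small $c$, it therefore contains a root $\lambda=z_0+t$ of $f$, with $|t|\lesssim\sqrt x$. The interval lies below exactly $l-1$ eigenvalues of $D+W$ and contains none. By interlacing, $\lambda=\lambda_l$ and this eigenvalue is simple.

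The eigenvector is proportional to $(1,G(\lambda)g)$. With $q=\|G(\lambda)g\|^2$ and the sign chosen so that $u_l^\top\us_l>0$,
\begin{equation}\label{eq:repmd}
\ha=\zeta\big(\alpha+d^\top(I+tG)^{-1}g\big),\qquad\zeta:=\sqrt{\frac{1+b_l}{1+q}} .
\end{equation}

\paragraph{3. Controlling $\zeta$.}
Lemma~\ref{lem:gauss} and \eqref{eq:m1} give $|q-\tr G(\lambda)^2|\lesssim\phi_x$. By the resolvent identity,
\[
\prod_{k\ne l}(z-\lambda_k)=\det(zI-D-W)\,\frac{f(z)-f(\lambda)}{z-\lambda}=\det(zI-D-W)\big(1+g^\top G(z)G(\lambda)g\big).
\]
Taking the second logarithmic derivative at $z=\lambda$ gives the exact identity
\[
b_l=\tr G(\lambda)^2-2m_2+m_1^2,\qquad m_j:=\frac{g^\top G(\lambda)^{2+j}g}{1+q}.
\]
As $|m_j|\le\|G(\lambda)\|^j\lesssim\delta^j$, we obtain $|\zeta-1|\le|b_l-q|\lesssim\phi_x$.

\paragraph{4. Combining bounds.}
Both $\phi_x$ and $|t|\|G\|$ are $O(\sqrt{x\tau})$. Thus \eqref{eq:varmd}, \eqref{eq:repmd} and Lemma~\ref{lem:gauss} yield
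\begin{equation}\label{eq:expmd}
|\ha-\alpha-d^\top g|\lesssim|\alpha|\phi_x+x\sqrt\tau\,v,\qquad|d^\top g|\lesssim\sqrt x\,v .
\end{equation}
Since $x\tau\le c$, Theorem~\ref{thm:md} follows.\qed

\subsection{Analysis for principal component analysis (Theorem~\ref{thm:pca})}\label{sec:anpca}

After scaling and rotating, we may assume that $\ls_l=1$ and
\[
Y=\begin{bmatrix}g^\top\\D^{1/2}Z\end{bmatrix},\qquad D=\diag(\ls_k)_{k\ne l},\qquad a=\begin{bmatrix}\alpha\\a_\perp\end{bmatrix},
\]
where $g\in\R^n$ and $Z\in\R^{(p-1)\times n}$ are independent and standard Gaussian. Define
\[
K=\tfrac1nZ^\top DZ,\qquad R(z)=(zI-K)^{-1},\qquad\beta_k=\frac{\ls_k}{1-\ls_k},\qquad\gamma=\sum_{k\ne l}s_k^2,\qquad\bar\tau=\tau+n^{-1/2}.
\]
Then $n\rho=\sum\beta_k^2$ and $ns_k^2=\beta_k+\beta_k^2$. Consequently
\begin{equation}\label{eq:beta}
z_0:=1+\tfrac1n\textstyle\sum_{k\ne l}\beta_k=1-\rho+\gamma,\qquad\beta_k^2\le1+2ns_k^2,\qquad\beta_k^4\le2n^2s_k^4+2\beta_k^2 .
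\end{equation}
Also $l-1\le(1-\eps)n$, because $\beta_k<-1$ for $k<l$.

\paragraph{1. Controlling the resolvent.}
Let $\vartheta=(1-\eps)^{1/4}$. We apply the bipartite case of Theorem~\ref{thm:master}, with $\eps/2$ in place of $\eps$, to
\[
L=\sqrt n\,\diag\big(\vartheta^{-1}I_n,\ \vartheta(D^{-1}-I)\big),\qquad S=n^{-1/2}\diag\big(\vartheta I_n,\ \vartheta^{-1}\diag(\beta_k)\big).
\]
Indeed $\|\cD(S^2)\|=\max\{\vartheta^2,\rho/\vartheta^2\}\le1-\eps/2$. By \eqref{eq:beta}, $\omega\lesssim\bar\tau$ and $\|S\|\lesssim\delta+n^{-1/2}$. Moreover,
\[
L+\cD(S)-W=\begin{bmatrix}\sqrt n\,\vartheta^{-1}z_0I&-Z^\top\\-Z&\sqrt n\,\vartheta D^{-1}\end{bmatrix}.
\]
The lower right block is positive definite, and its Schur complement is $\sqrt n\,\vartheta^{-1}(z_0I-K)$. Hence exactly $l-1$ eigenvalues of $K$ exceed $z_0$. With $R=R(z_0)$, the upper blocks of $G$ are $G_{11}=\vartheta R/\sqrt n$ and $G_{12}=RZ^\top D/n$. So \eqref{eq:m1} gives
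\begin{equation}\label{eq:R}
\|R\|\lesssim1+\sqrt n\,\delta\lesssim\sqrt{n\bar\tau},\qquad\|R\|_\F\lesssim\sqrt n,\qquad|\tr R-n|\lesssim\sqrt n .
\end{equation}

We use \eqref{eq:m2} twice. First take $B=\diag(0,D^{-1})$. Then $X_0=\vartheta^{-2}\diag(0,\diag(s_k^2))$ and $\cD(X_0)=\vartheta^{-2}\gamma\Pi_1$. The upper left block of $X$ is
\begin{equation}\label{eq:V}
V:=\frac{(K-\gamma I)R^2}{n}=\frac{(1-\rho)R^2-R}{n},\qquad\text{so}\quad\|V\|_\F\lesssim\tau,\quad|\tr V|\lesssim\sqrt{x\bar\tau}\,\tau .
\end{equation}
Next take $B=bb^\top$ with $b=(0,D^{-1/2}a_\perp)$, for which $\|Sb\|=v/\vartheta$. Put $d=RZ^\top D^{1/2}a_\perp/n$. Then $\tr(\Pi_1X)=\|d\|^2-v^2\tr(R^2)/n$ and $\tr(\Pi_1X_0)=0$. Since $(1-\rho)\tr(R^2)/n=\tr(R)/n+\tr V$, we get
\begin{equation}\label{eq:varpca}
\|d\|^2=v^2\big((1-\rho)^{-1}+O(\sqrt{x\bar\tau})\big).
\end{equation}

\begin{lemma}\label{lem:V}
With high probability, $\|V\|\lesssim\delta^2+\tau/\sqrt n$. In particular, $\sqrt x\|V\|_\F+x\|V\|\lesssim\phi_x$.
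\end{lemma}
\begin{proof}See Appendix~\ref{app:V}.\end{proof}

We condition on $Z$ and apply Lemma~\ref{lem:gauss} to the pairs of matrices $(R,R)$ and $(R,V)$. We also work on the event $\|g\|^2\le2n$, which has high probability.

\paragraph{2. Locating $\lambda_l$.}
The Gram matrix $Y^\top Y/n=K+gg^\top/n$ has characteristic polynomial $\det(zI-K)f(z)$, where $f(z)=1-g^\top R(z)g/n$. Its eigenvalues are $\lambda_1,\dots,\lambda_n$, after adding or deleting zeros.

By \eqref{eq:R} and Lemma~\ref{lem:gauss}, $|f(z_0)|\lesssim\sqrt{x/n}$. In particular $g^\top Rg\ge n/2$, so $\|Rg\|^2\ge n/8$ by Cauchy--Schwarz. For $|z-z_0|\le1/(2\|R\|)$ it follows that $f'(z)=\|R(z)g\|^2/n\ge1/18$. Since $\sqrt{x/n}\,\|R\|\lesssim\sqrt{x\bar\tau}$ is small, this interval contains a root $\lambda=z_0+t$ of $f$, with $|t|\lesssim\sqrt{x/n}$. We have
\[
\eta:=\lambda-\gamma=1-\rho+t\in[\eps/2,2],\qquad q:=\|R(\lambda)g\|^2/n\ge1/18 .
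\]
Thus $\lambda>0$. By interlacing, $\lambda=\lambda_l$ and this eigenvalue is simple.

The vector $R(\lambda)g$ is an eigenvector of the Gram matrix. Hence $u_l$ is proportional to $YR(\lambda)g/n=(1,D^{1/2}ZR(\lambda)g/n)$, whose squared norm is $\lambda q$. Put $T_j=\sum_{k\le n,\,k\ne l}(\lambda-\lambda_k)^{-j}$. Then
\[
\lambda T_1=n-1+\sum_{k\ne l}\frac{\lambda_k}{\lambda-\lambda_k},\qquad\lambda T_2=T_1+\sum_{k\ne l}\frac{\lambda_k}{(\lambda-\lambda_k)^2}.
\]
We show below that $T_1>0$. Therefore $1+c_l=\lambda T_2/T_1$ and, when $u_l^\top\us_l>0$,
\begin{equation}\label{eq:reppca}
\ha=\zeta\big(\alpha+d^\top(I+tR)^{-1}g\big),\qquad\zeta:=\sqrt{\frac{T_2}{qT_1}} .
\end{equation}

\paragraph{3. Controlling $\zeta$.}
Let $r_i$ be the eigenvalues of $R(\lambda)$, and $g_i$ the coordinates of $g$ in a corresponding eigenbasis. Define the probability weights $\pi_i=r_i^2g_i^2/(nq)$ and the moments $m_j=\sum_i\pi_ir_i^j$. The resolvent identity gives
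\[
\prod_{k\le n,\,k\ne l}(z-\lambda_k)=\det(zI-K)\;g^\top R(z)R(\lambda)g/n .
\]
Its first two logarithmic derivatives at $\lambda$ show that
\[
T_1=\tr R(\lambda)-m_1,\qquad T_2=\tr R(\lambda)^2-2m_2+m_1^2 .
\]
Since $R(\lambda)-R=-tRR(\lambda)$ and $|m_1|\le2\|R\|$, \eqref{eq:R} yields $T_1=n+O(\sqrt{xn})\ge n/2$.

Put $V_\lambda=V(I+tR)^{-2}=(\eta R(\lambda)^2-R(\lambda))/n$. Using $f(\lambda)=0$ for the first identity, we have
\begin{equation}\label{eq:two}
\eta q-1=g^\top V_\lambda g,\qquad\eta T_2-T_1=n\tr V_\lambda-(\eta m_2-m_1)-\eta(m_2-m_1^2).
\end{equation}
We claim that the last two terms are $O(\Lambda)$, where $\Lambda:=n\|V_\lambda\|=\max_i|r_i(\eta r_i-1)|$. Clearly $|\eta m_2-m_1|\le\Lambda$. Also $\eta^2(m_2-m_1^2)\le\sum_i\pi_i(\eta r_i-1)^2$. By the definition of $\pi_i$, this sum is at most $\Lambda^2\|g\|^2/(nq)\le36\Lambda^2$. By the inequality $(y-1)^2\le1+2|y(y-1)|$, it is also at most $1+2\eta\Lambda$. The smaller of these two bounds is $O(\Lambda)$, which proves the claim.

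Divide the second identity in \eqref{eq:two} by $T_1$ and use $|\tr V_\lambda|\le\sqrt n\|V_\lambda\|_\F\lesssim\sqrt n\,\tau$. This gives
\[
\eta T_2/T_1-1=\tr V_\lambda+O(\sqrt x\,\tau+\|V\|).
\]
By Lemmas~\ref{lem:gauss} and~\ref{lem:V}, the first identity gives $\eta q-1=\tr V_\lambda+O(\phi_x)$. Subtracting, and using $\eta q\gtrsim1$, we find $|\zeta-1|\le|\zeta^2-1|\lesssim\phi_x$.

\paragraph{4. Combining bounds.}
Both $\phi_x$ and $|t|\|R\|$ are $O(\sqrt{x\bar\tau})$. Thus \eqref{eq:varpca}, \eqref{eq:reppca} and Lemma~\ref{lem:gauss} yield
\begin{equation}\label{eq:exppca}
|\ha-\alpha-d^\top g|\lesssim|\alpha|\phi_x+x\sqrt{\bar\tau}\,v,\qquad|d^\top g|\lesssim\sqrt x\,v .
\end{equation}
This proves Theorem~\ref{thm:pca}.\qed

\subsection{Proof of asymptotic normality (Theorem~\ref{thm:clt})}

Set $\bar\tau=\tau$ in the denoising model. Let $x\to\infty$ so slowly that $x\sqrt{\bar\tau}\to0$ and $x|\alpha|\tau/v\to0$. Since $\phi_x\le2x\tau$, \eqref{eq:expmd} and \eqref{eq:exppca} show that $(\ha-\alpha-d^\top g)/v\to0$ in probability. By \eqref{eq:varmd} and \eqref{eq:varpca}, $\sqrt{1-\rho}\,\|d\|/v\to1$ in probability. Finally, $d$ is independent of $g$, so $d^\top g/\|d\|$ is standard normal given $d\ne0$.\qed

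\section{Discussion}\label{sec:disc}

The error in estimating a linear function of an eigenvector is governed by three norms of the inverse gaps, whatever the rank. Several questions remain. Our constants are not optimized and grow exponentially in $1/\eps$, so the results say little about the window in which $\rho\to1$. We proved sharpness of the threshold only for rank-one denoising, and the minimax rate for a general spectrum with $\rho>1$ is not determined here. In PCA with $p\gg n$, the lower bound contains $\tau_J$ rather than $\tau$. Finally, the proofs use Gaussianity in an essential way, and the denoising estimator takes $\sigma$ as known.

\appendix

\section{Proof of the master theorem (Theorem~\ref{thm:master})}\label{app:master}

Let $(W_t)_{0\le t\le1}$ be the matrix Brownian motion with $W_0=0$ and $W_1=W$. Its covariance is described by
\[
dW_t\,P\,dW_t=(\cD(P)+\cT(P))\,dt .
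\]
Here $\cT(P)=P^\top$ in the full case, and $\cT(P)=\Pi_1P^\top\Pi_2+\Pi_2P^\top\Pi_1$ in the bipartite case. In both cases $\|\cT(P)\|_\F\le\|P\|_\F$, and $\tr(P\,dW_t)$ has quadratic variation at most $2\|P\|_\F^2\,dt$.

We use the exponential martingale inequality in the following form. A continuous local martingale that starts at zero and has total quadratic variation at most $\nu$ stays within $\pm\sqrt{2\nu x}$ with probability at least $1-2e^{-x}$.

\paragraph{Step 1: the flow.}
Solve, path by path,
\begin{align*}
\dot\Omega_t&=\cD(G_t),&G_t&=(L+\Omega_t-W_t)^{-1},&\Omega_0&=0,\\
\dot B_t&=-\cD(X_t),&X_t&=G_tB_tG_t,&B_0&=B .
\end{align*}
There is a unique adapted solution for as long as $G_t$ stays bounded. We may assume $B\ne0$. Then $X_t\ne0$, since the equation for $B_t$ is linear and homogeneous. In It\^o's formula all the terms containing $\cD$ cancel, and we obtain
\begin{align}
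dG_t&=G_t\,dW_t\,G_t+G_t\cT(G_t)G_t\,dt,\label{eq:dG}\\
dX_t&=G_t\,dW_t\,X_t+X_t\,dW_t\,G_t+\Xi_t\,dt,\label{eq:dX}
\end{align}
where $\Xi_t=G_t\cT(G_t)X_t+X_t\cT(G_t)G_t+G_t\cT(X_t)G_t$. Note that
\begin{equation}\label{eq:Xi}
\|\Xi_t\|_\F\le\|\Xi_t\|_*\le3\|G_t\|\,\|G_t\|_\F\|X_t\|_\F .
\end{equation}

\paragraph{Step 2: the flow stays bounded.}
Put $C_1=\exp(56/\eps+1/2)$ and $C_2=4C_1/\eps$, and define
\[
T=1\wedge\inf\big\{t:\ \|G_t\|_\F^2\ge8/\eps\ \text{ or }\ \|G_t\|^2\ge C_2\omega\big\}.
\]
Neither threshold is met at time zero, since $\|S\|_\F^2\le2$ and $\|S\|^2\le\omega$.

Let $F_t=\|X_t\|_\F^2$. The quadratic variations of the entries of $G_t\,dW_t\,X_t$ sum to at most $2\|G_t\|_\F^2F_t\,dt$. By \eqref{eq:dX} and \eqref{eq:Xi}, the drift of $F_t$ is therefore at most $(8+6)\|G_t\|_\F^2F_t$. Its martingale part is $4\tr(X_t^2G_t\,dW_t)$, with quadratic variation at most $32\|G_t\|^2F_t^2\,dt$. Apply It\^o's formula to $\log F_t$ and drop the nonpositive second-order term. With high probability,
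\[
\sup_{t\le T}\log(F_t/F_0)\le112/\eps+\sqrt{64C_2\omega x}.
\]
If $c\le1/(64C_2)$, this gives
\begin{equation}\label{eq:XF}
\sup_{t\le T}\|X_t\|_\F\le C_1\|X_0\|_\F .
\end{equation}

The martingale part of $\tr(\Pi_iX_t)$ is $2\tr(X_t\Pi_iG_t\,dW_t)$, with quadratic variation at most $8\|G_t\|^2F_t\,dt$. Its drift is bounded by \eqref{eq:Xi}. Stop this process at $T$, or earlier if $\|X_t\|_\F$ exceeds $C_1\|X_0\|_\F$. The martingale inequality and \eqref{eq:XF} then give, with high probability,
\begin{equation}\label{eq:XD}
\sup_{t\le T}\|\cD(X_t-X_0)\|\lesssim\sqrt{x\omega}\,\|X_0\|_\F .
\end{equation}

The process $G_t$ and the time $T$ do not depend on $B$, so we may also use \eqref{eq:XF} and \eqref{eq:XD} with $B=I$. In that case $X_0=S^2$, and for small $c$ we get $\|\cD(X_t)\|\le1-\eps/2$ on $[0,T]$. Hence $B_t\succeq(\eps/2)I$, and so $G_t^2\preceq(2/\eps)X_t$. Since $\tr X_t\le2\|\cD(X_t)\|\le2$, it follows that
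\begin{equation}\label{eq:Gt}
\|G_t\|_\F^2\le4/\eps,\qquad\|G_t\|^2\le\|G_t^2\|_\F\le C_2\omega/2\qquad(t\le T).
\end{equation}
By continuity neither threshold is reached, so $T=1$. The matrix $L+\Omega_t-W_t$ is thus invertible on $[0,1]$, and it keeps the inertia of $L$.

\paragraph{Step 3: passing to the deterministic shift.}
We have $0\preceq G_t\Pi_iG_t\preceq G_t^2$. By \eqref{eq:dG}, $\tr(\Pi_iG_t)$ has quadratic variation at most $2\|G_t^2\|_\F^2\,dt$, and drift at most $\|G_t^2\|_\F\|G_t\|_\F$ in absolute value. Stopping when \eqref{eq:Gt} first fails, we find that with high probability
\begin{equation}\label{eq:Om}
\sup_{t\le1}\|\cD(G_t-S)\|\lesssim\omega\sqrt x,\qquad\text{and hence}\qquad\|\Omega_1-\cD(S)\|\lesssim\omega\sqrt x .
\end{equation}
Put $U=(I+G_1(\cD(S)-\Omega_1))^{-1}$. By \eqref{eq:Gt} and \eqref{eq:Om}, this inverse exists and $\|U-I\|_\F\lesssim\omega\sqrt x$. Then $G$ exists and $G=UG_1=G_1U^\top$. In particular $G^2=UG_1^2U^\top$ and $\|G-G_1\|_*\lesssim\omega\sqrt x$. This proves the last three bounds in \eqref{eq:m1}.

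Next,
\[
X-X_1=(UX_1U^\top-X_1)+G\Big(\int_0^1\cD(X_t-X_0)\,dt\Big)G .
\]
The first term has nuclear norm $O(\|U-I\|_\F\|X_1\|_\F)$. The second is controlled by \eqref{eq:XD} and $\|G\|_\F\lesssim1$. Thus $\|X-X_1\|_*\lesssim\sqrt{x\omega}\|X_0\|_\F$. Together with \eqref{eq:XF} and \eqref{eq:XD}, this proves \eqref{eq:m2}.

\paragraph{Step 4: the spectral norm and the inertia.}
Let $w=\eps/(8\|S\|)$, $L_\pm=L\pm wI$ and $S_\pm=L_\pm^{-1}$. The matrices $L_\pm$ have the inertia of $L$. Both $S_\pm^2$ and $SS_\pm$ lie between $0$ and $(1-\eps/8)^{-2}S^2$ in the semidefinite order. Their images under $\cD$ therefore have norm at most $1-\eps/2$.

Run Steps 1--3 for $L_\pm$, with $\eps/2$ in place of $\eps$. With high probability, $A_\pm:=L_\pm+\Omega_1^\pm-W$ has the inertia of $L$, and $\|\Omega_1^\pm-\cD(S_\pm)\|\le C\omega\sqrt x\le\eps w/4$. The last inequality holds for small $c$ because $w\ge\eps/(8\sqrt\omega)$. By the resolvent identity,
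\[
L_\pm+\cD(S_\pm)=L+\cD(S)\pm w\big(I-\cD(SS_\pm)\big).
\]
Hence $A:=L+\cD(S)-W$ satisfies
\[
A_-+\tfrac{\eps w}{4}I\ \preceq\ A\ \preceq\ A_+-\tfrac{\eps w}{4}I .
\]
Suppose that $L$ has $m$ negative eigenvalues. By the right inequality, the $m$ smallest eigenvalues of $A$ are below $-\eps w/4$. By the left inequality, all the others are above $\eps w/4$. So $A$ has the inertia of $L$, and $\|G\|\le32\|S\|/\eps^2$.\qed

\section{Proof of Lemma~\ref{lem:V}}\label{app:V}

If $n\delta^2\ge1$, then \eqref{eq:R} and \eqref{eq:V} give $\|V\|\lesssim\delta^2$. Assume now that $n\delta^2<1$, so that $\|R\|\lesssim1$. Let $\kappa_1\ge\dots\ge\kappa_n$ be the eigenvalues of $K$, and put $\bar r_i=(z_0-\kappa_i)^{-1}$. The eigenvalues of $V$ are $V_i=((1-\rho)\bar r_i^2-\bar r_i)/n$.

Split $K=K_++K_-$ into the contributions of the rows of $Z$ with $k<l$ and with $k>l$. Put $m=\frac1n\sum_{k>l}\ls_k$. For a unit vector $y$, the quantity $y^\top K_-y$ is a sum of independent $\chi_1^2$ variables with weights $\ls_k/n$. Bernstein's inequality on a $1/4$-net of size at most $9^n$ gives, with probability at least $1-2e^{-n}$,
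\[
\|K_--mI\|\lesssim\ell:=\max_{k>l}\ls_k+\Big(\frac1n\sum_{k>l}(\ls_k)^2\Big)^{1/2},
\]
where $\ell=0$ if $l=p$. For $k>l$ we have $\ls_k\le\min\{1,\beta_k,ns_k^2\}$. Hence $\ell\le\min\{2,\ n\delta^2+\sqrt n\,\tau\}$.

\emph{Indices $i\ge l$.} Since $K_+\succeq0$ has rank at most $l-1$, we have $|\kappa_i-m|\lesssim\ell$. As $\bar r_i-\bar r_j=\bar r_i\bar r_j(\kappa_i-\kappa_j)$, the corresponding $V_i$ differ from one another by $O(\ell/n)$. There are at least $\eps n$ of them, so one has modulus at most $\|V\|_\F/\sqrt{\eps n}$. All of them are therefore $O(\delta^2+\tau/\sqrt n)$.

\emph{Indices $i<l$.} With probability at least $1-e^{-x}$, the least singular value of an $(l-1)\times n$ standard Gaussian matrix is at least $\sqrt n-\sqrt{l-1}-\sqrt{2x}$ \cite{DS}. This is at least $\eps\sqrt n/4$. So $\kappa_i\ge\eps^2\ls_{l-1}/16+m-C$.

Also $z_0\le2+m$, because $\beta_k<0$ for $k<l$ and $\beta_k\le\ls_k+\beta_k^2$ for $k>l$. Thus $1/|\bar r_i|\ge\eps^2\ls_{l-1}/16-C$. Combining this with $1/|\bar r_i|\gtrsim1$ gives $|\bar r_i|\lesssim1/\ls_{l-1}\le ns_{l-1}^2$. Hence $|V_i|\lesssim\delta^2$.

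The last assertion of the lemma follows from \eqref{eq:V} and $x\le n$.\qed

\section{Proofs of the minimax lower bounds}

\subsection{Proof of Theorems~\ref{thm:mdlow} and~\ref{thm:pcalow}}

We treat both models together, with the coordinates and normalizations of Section~\ref{sec:an}. We may assume $\alpha\ge0$. In denoising, let $J$ consist of all $k\ne l$, so that $\tau_J=\tau$. Write $a_k=a^\top\us_k$ and
\[
e_1=\sqrt x\,v,\qquad e_2=\alpha x\delta^2,\qquad e_3=\alpha\sqrt x\,\tau_J .
\]
Let $\eta\le1/8$ be a small universal constant. Note that $\phi_x\le2x\tau\le2$.

\paragraph{Step 1: constructing the hypotheses.}
Given $\mu=(\mu_k)_{k\ne l}$, put $w_k=s_k\mu_k$ and $\bar c=\sqrt{1-\|w\|^2}$, and define
\[
A_\mu=QA^\star Q^\top,\qquad Q=\begin{bmatrix}\bar c&-w^\top\\w&I-ww^\top/(1+\bar c)\end{bmatrix}.
\]
The matrix $Q$ is orthogonal, and $\alpha(A_\mu)=\bar c\,\alpha+w^\top a_\perp$. We choose $\mu$ as follows.
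\begin{enumerate}
\item[(i)] If $\max\{e_2,e_3\}<8e_1/\eta$, take $\mu_k=\eta\sqrt x\,s_ka_k/(16v)$.
\item[(ii)] Otherwise, if $e_2\ge e_3$, take $\mu_k=\eta\sqrt x$ at one index with $s_k=\delta$, and zero elsewhere.
\item[(iii)] Otherwise, take $\mu_k=\pm\eta x^{1/4}s_k/\sqrt{\tau_J}$ for $k\in J$, and zero elsewhere. The signs are independent and uniform, conditioned on the event $|w^\top a_\perp|\le2\eta e_1$.
\end{enumerate}
In (iii), the unconditioned variance of $w^\top a_\perp$ is at most $\eta^2e_1^2$, because $\delta^2\le\tau_J$. The conditioning event thus has probability at least $3/4$. In all three cases $\|\mu\|$ and $\|w\|$ are deterministic, and
\[
\|w\|^2\le\eta^2\phi_x,\qquad|w^\top a_\perp|\le2\eta e_1 .
\]

The lower block of $Q^\top a$ is $a_\perp-(\alpha+w^\top a_\perp/(1+\bar c))w$. Hence $v(A_\mu)\le v+\delta\|w\|(\alpha+2\eta e_1)$. Using $x\delta^2\le\phi_x\le2$, we get
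\[
E_x(A_\mu)\le e_1+(1+\eta)\phi_x(\alpha+2\eta e_1)\le2E_x(A^\star).
\]
Also $\|Q\us_l-\us_l\|^2\le2\|w\|^2\le\phi_x$. So $A_\mu\in\cM_x(A^\star)$.

\paragraph{Step 2: separation.}
We use $\|w\|^2/2\le1-\bar c\le\|w\|^2$. In case (i),
\[
\alpha(A_\mu)-\alpha\ge\frac{\eta e_1}{16}-\frac{\eta^2e_2}{256}\ge\frac{\eta e_1}{32}.
\]
In cases (ii) and (iii), $\alpha\|w\|^2=\eta^2\max\{e_2,e_3\}\ge8\eta e_1$, so
\[
\alpha-|\alpha(A_\mu)|\ge\tfrac12\alpha\|w\|^2-2\eta e_1\ge\tfrac14\eta^2\max\{e_2,e_3\}.
\]
In every case $\dist(\alpha(A_\mu),\alpha)\ge2c(e_1+e_2+e_3)$, where $c>0$ depends only on $\eta$.

\paragraph{Step 3: bounding the second moment.}
Put $F_\mu=A_\mu-M^\star$ in denoising, and $F_\mu=\sqrt n\,\Sigma^{-1/2}(A_\mu-\Sigma)\Sigma^{-1/2}$ in PCA. Let $D_0=\diag(\ls_k-\ls_l)_{k\ne l}$. Multiplying out $Q\diag(0,D_0)Q^\top$ gives
\begin{equation}\label{eq:Fmu}
F_\mu=-\begin{bmatrix}0&m^\top\\m&0\end{bmatrix}+\begin{bmatrix}h&hy^\top\\hy&hyy^\top-ym^\top-my^\top\end{bmatrix},
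\end{equation}
where
\[
(m,h,y)=\begin{cases}\big(D_0w,\ \ w^\top D_0w,\ \ w/(1+\bar c)\big)&\text{in denoising},\\
\big(\sqrt n\,D^{-1/2}D_0w,\ \ \sqrt n\,w^\top D_0w,\ \ D^{-1/2}w/(1+\bar c)\big)&\text{in PCA}.\end{cases}
\]
In both models $m_k=\operatorname{sign}(\ls_k-\ls_l)\mu_k$.

Let $\psi^2=\|w\|^2$ in denoising and $\psi^2=\|w\|^2+\|\mu\|^2/n$ in PCA. Then $\|y\|\lesssim\psi$ and $|h|\lesssim\psi\|\mu\|$. In denoising this is immediate. In PCA it follows from $|y_k|\le|1+\beta_k||\mu_k|/\sqrt n$, from $h=-\sum\beta_k\mu_k^2/\sqrt n$, and from \eqref{eq:beta}. We next check that
\begin{equation}\label{eq:psi}
\psi\lesssim\eta,\qquad\psi^2\|\mu\|^2\lesssim\eta^4x,\qquad\text{and, in PCA,}\quad\|\mu\|^4\le\eta^4xn .
\end{equation}
In cases (i) and (ii), these follow from $\|\mu\|^2\le\eta^2x$, $\|w\|^2\le2\eta^2$ and, in PCA, $x\le n$. In case (iii), we have $\|\mu\|^4\le|J|\sum\mu_k^4=|J|\eta^4x$ and $\|w\|^2\|\mu\|^2=\eta^4x\sum_{k\in J}s_k^2$. The last sum equals $\rho$ in denoising. In PCA it is at most $\rho+\sqrt\rho$, by Cauchy--Schwarz and $|J|\le n$. This proves \eqref{eq:psi}.

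The second matrix in \eqref{eq:Fmu} has Frobenius norm $O(\psi\|\mu\|)$, and its off-diagonal block has norm $O(\psi^2\|\mu\|)$. Hence, for any two points $\mu,\mu'$ in the support of the prior,
\[
\tfrac12\tr(F_\mu F_{\mu'})\le\mu^\top\mu'+C\eta^4x,\qquad\|F_\mu\|_\F\lesssim\|\mu\| .
\]

Let $\cL_\mu$ be the likelihood ratio of $A_\mu$ against $A^\star$. Gaussian integration gives
\[
\E_{A^\star}[\cL_\mu\cL_{\mu'}]=\begin{cases}\exp\big(\frac12\tr(F_\mu F_{\mu'})\big)&\text{in denoising},\\\det(I-F_\mu F_{\mu'}/n)^{-n/2}&\text{in PCA}.\end{cases}
\]
In PCA the integral converges because $\|F_\mu\|_\F^2/n\lesssim\eta^2$ is small. By the power series of $\log\det$, the logarithm of the second expression is at most $\frac12\tr(F_\mu F_{\mu'})+C\|\mu\|^4/n$. In both models, therefore,
\[
\E_{A^\star}[\cL_\mu\cL_{\mu'}]\le\exp(\mu^\top\mu'+C\eta^4x).
\]
In cases (i) and (ii), $\mu^\top\mu'\le\eta^2x$. In case (iii), the average of $e^{\mu^\top\mu'}$ over unconditioned independent signs is $\prod_k\cosh(\mu_k^2)\le e^{\eta^4x/2}$. Conditioning costs at most a factor $(4/3)^2$. For small $\eta$, the prior average $\cL$ of $\cL_\mu$ thus satisfies $\E_{A^\star}\cL^2\le2e^x$.

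\paragraph{Step 4: reduction to testing.}
Fix an estimator $\widetilde\alpha$, and let $\mathcal E$ be the event $\dist(\widetilde\alpha,\alpha)\ge c(e_1+e_2+e_3)$. If $\Pp_{A^\star}(\mathcal E)\ge e^{-x}/8$, we are done. Otherwise, Cauchy--Schwarz shows that $\mathcal E$ has probability less than $1/2$ under the mixture. So $\Pp_{A_\mu}(\mathcal E^c)>1/2$ for some $\mu$. On $\mathcal E^c$, Step 2 gives $\dist(\widetilde\alpha,\alpha(A_\mu))\ge c(e_1+e_2+e_3)$.\qed

\subsection{Proof of Proposition~\ref{prop:thr}}

Assume that $\sigma=1$ and that $a$ is the first basis vector. Let $\xi,\xi'$ be independent and uniform on $\{\pm(n-1)^{-1/2}\}^{n-1}$. For $s\in[0,1]$, give $u$ the law of $(s,\sqrt{1-s^2}\,\xi)$. Let $\cL_s$ be the likelihood ratio of the resulting mixture against pure noise.

Take $s^2=\eta/\lambda$ for a constant $\eta>0$, and put $U=\lambda\xi^\top\xi'$. The Gaussian integral used in Step 3 gives, under pure noise,
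\[
\E(\cL_s-\cL_0)^2=\E\Big[e^{(\eta+(1-s^2)U)^2/2}-2e^{(1-s^2)U^2/2}+e^{U^2/2}\Big].
\]
The variable $U$ is a sum of $n-1$ independent signs divided by $\sqrt{\rho(n-1)}$. It converges in distribution to $N\sim\mathcal N(0,1/\rho)$. It is also sub-Gaussian with variance proxy $1/\rho$, so $\E e^{bU^2/2}\le(1-b/\rho)^{-1/2}$ for $0<b<\rho$.

As $\rho>1$, the integrands are uniformly integrable. The right side therefore tends to $\E[e^{(\eta+N)^2/2}-e^{N^2/2}]$, which is below $1/4$ if $\eta=\eta(\rho)$ is small. For large $n$, the two mixtures are then within $1/4$ in total variation. They have $a^\top u=0$ and $a^\top u=s$, respectively. Under one of them, any estimator errs by at least $s/2$ with probability at least $3/8$. Since $s\ge\sqrt\eta\,n^{-1/4}$, the proposition follows.\qed

\end{document}
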